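\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\Ep}{\mathcal E_p}
\newcommand{\wh}{\widehat}

\title{Robust and efficient mean estimation:\\
a short proof based on clipped block variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minsker and Ndaoud proposed to estimate a mean by averaging block means with
weights inversely proportional to a power of the block standard deviations.
Assuming only a finite variance, they showed that this estimator has
sub-Gaussian deviations, tolerates outliers and is asymptotically efficient.
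We give a short, self-contained proof of all three results. In the analysis,
the sample variance of each block is clipped from below, which makes its weight
bounded and Lipschitz. The bias is then controlled by a single leave-one-out
step, and efficiency follows from a direct comparison with the sample mean.
The constants are explicit, and the outliers may depend on the clean
observations.

\medskip
\noindent\textbf{Keywords:} robust estimation, self-normalized sums,
sub-Gaussian deviations, asymptotic efficiency, leave-one-out.
\end{abstract}

\tableofcontents

\section{Introduction.}
\label{sec:intro}

Consider a random variable $X$ with mean $\mu$ and variance
$\sigma^2\in(0,\infty)$. We observe $N$ numbers, of which $N-O$ are independent
copies of $X$ (the inliers) and $O$ are outliers, and we wish to estimate $\mu$
without knowing $\sigma$. Three properties are desirable:
\textbf{(a)} for $O=0$, the error is of order $\sigma\sqrt{s/N}$ with
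probability $1-2e^{-s}$ over a wide range of $s$;
\textbf{(b)} a small proportion of outliers increases the error only slightly;
\textbf{(c)} for $O=0$, the error multiplied by $\sqrt N$ converges in law to
$\mathcal N(0,\sigma^2)$.
The sample mean has property (c) but in general neither of the others, and
there are limits to what any estimator can achieve in (a) \cite{DLLO}.

Minsker and Ndaoud \cite{MN} obtained all three properties for a weighted
average of block means. Their main results are Theorems 3.1, 3.2 and 3.3 of
that paper (we use the numbering of the arXiv version). The difficulty is that
the weight of a block is unbounded and depends on the same data as its mean.
Most of the original proof is spent on computing the expectation and the
variance of a weighted block mean through successive truncations.

In this paper we prove the same three theorems without those computations.
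We replace the weight by a bounded Lipschitz function of the first two
empirical moments, which agrees with it outside an exponentially unlikely
event. The expectation of a weighted block mean can then be bounded in a few
lines, and its limiting variance does not have to be computed. No result of
\cite{MN} and no inequality for self-normalized sums is assumed. The adaptive
choice of the number of blocks, an application treated in
\cite[Section 4]{MN}, is not revisited.

Section \ref{sec:construction} recalls the estimator and introduces the clipped
weight. The results are stated in section \ref{sec:main}, which ends with a
discussion of earlier work, and are proved in section \ref{sec:proofs}.

\section{Construction of the estimator.}
\label{sec:construction}

Let $N=kn$, and split the sample into blocks $G_1,\ldots,G_k$ of size $n$. The
partition is drawn uniformly at random, independently of the sample; this
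matters only when $O>0$ (see Remark \ref{rem:partition}). No assumption is made
on the values of the outliers. For a real number $p\geq1$, the estimator of
\cite{MN} is
\[
\wh\mu_{N,p}=\frac{\sum_{j=1}^k\bar\mu_j\,\wh\sigma_j^{-p}}
{\sum_{j=1}^k\wh\sigma_j^{-p}},
\qquad
\bar\mu_j=\frac1n\sum_{i\in G_j}X_i,
\qquad
\wh\sigma_j^2=\frac1n\sum_{i\in G_j}(X_i-\bar\mu_j)^2 .
\]
If some $\wh\sigma_j$ vanishes, we let $\wh\mu_{N,p}$ be the sample mean
$\bar X_N$.

We now describe the weight that is used in the analysis. Put
$Z=(X-\mu)/\sigma$. For independent copies $Z_1,\ldots,Z_n$ of $Z$, let
\begin{equation}
\label{eq:mvR}
m=\frac1n\sum_{i=1}^nZ_i,\qquad v=\frac1n\sum_{i=1}^nZ_i^2,\qquad
R=\frac{|m|}{\sqrt{2+v}} .
\end{equation}
The sample variance of this block is $v-m^2$. We clip it from below and define
\begin{equation}
\label{eq:clip}
D=\max\Big(v-m^2,\ \frac{2+v}{12}\Big),\qquad w=D^{-p/2}.
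\end{equation}
Write $L=6^{p/2}$. Since $D\geq1/6$ and $|m|\leq R\sqrt{12D}$, every sample
satisfies
\begin{equation}
\label{eq:pointwise}
0<w\leq L,\qquad |m|\,w\leq\sqrt2\,LR .
\end{equation}
Thus $mw$ is dominated by the self-normalized sum $R$. Moreover, $D$ is a
Lipschitz function of $(m^2,v)$, so a typical observation has little influence
on $w$.

\section{Main results.}
\label{sec:main}

\subsection{Preliminaries.}

The law of $X$ enters the bounds through the quantities
\[
\zeta=\inf\big\{a>0:\ \E\, Z^2\I\{|Z|\leq a\}\geq1/2\big\},
\qquad
\phi_n=\E\Big[|Z|\min\Big(1,\frac{Z^2}{n}\Big)\Big]+\frac{2}{n^{3/2}} .
\]
The first is the constant $\zeta(X)$ of \cite{MN}. By right-continuity
$\E Z^2\I\{|Z|\leq\zeta\}\geq1/2$, and in particular $\zeta^2\geq1/2$.
Throughout the paper,
\[
c=\frac1{2000\,\zeta^2}\leq\frac1{1000},\qquad C_p=11\cdot20^p .
\]
These values have not been optimized. We need three lemmas. The first says that
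$\sqrt nR$ is sub-Gaussian and that clipping rarely has any effect.

\begin{lemma}
\label{lem:sn}
For all $n\geq1$, we have $\E e^{nR^2/4}\leq2$ and
$\Pr(D\neq v-m^2)\leq3e^{-6cn}$.
\end{lemma}

The second bounds the bias, and is the step for which \eqref{eq:clip} is
designed.

\begin{lemma}
\label{lem:bias}
For all $n\geq1$, we have $|\E(mw)|\leq3pL\,\phi_n$.
\end{lemma}

The third is a form of Hoeffding's inequality for sub-Gaussian variables.

\begin{lemma}
\label{lem:sum}
Let $(Y_j)$ be a family of at most $k$ independent random variables with
$\E e^{Y_j^2}\leq2$. For every $s>0$, with probability at least $1-2e^{-s}$,
\[
\Big|\sum_jY_j\Big|\leq\sum_j|\E Y_j|+\sqrt{6ks}.
\]
\end{lemma}

\subsection{Non-asymptotic deviation inequalities.}

Assume that $O\leq Ck$ for some $0\leq C<1$. As in \cite{MN}, the denominator of
the estimator is accounted for by the event
\[
\Ep=\bigg\{\frac1k\sum_{j=1}^k\wh\sigma_j^{-p}\geq
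\Big(\frac{1-C}{4\sigma}\Big)^p\bigg\},
\]
where $1/0=\infty$. We begin with uncontaminated data, for which we take $C=0$.

\begin{theorem}
\label{thm:deviation}
Let $O=0$, $p\geq1$ and $s>0$. With probability at least
$1-2e^{-s}-ke^{-cn}-\Pr(\Ep^c)$,
\[
|\wh\mu_{N,p}-\mu|\leq C_p\,\sigma\bigg(\sqrt{\frac{s+1}{N}}+\phi_n\bigg).
\]
If $\E|X-\mu|^{1+\delta}<\infty$ for some $1\leq\delta\leq2$, then
$\phi_n=o(n^{-\delta/2})$ as $n\to\infty$ when $\delta<2$, and
$\phi_n\leq(\E|Z|^3+2)/n$ when $\delta=2$.
\end{theorem}

\begin{remark}
\label{rem:phi}
In \cite[Remark 3.2]{MN} the order of the bias is given more precisely as
\[
\phi(\delta,n)=n^{-\delta/2}\Big(n^{-\frac{2-\delta}4}\vee
g(n^{1/4})^{\frac{2-\delta}{2+\delta}}\Big),
\qquad g(u)=\E|X-\mu|^{1+\delta}\I\{|X-\mu|\geq u\}.
\]
We check in section \ref{sec:proof1} that $\phi_n\leq K\phi(\delta,n)$, where
$K$ depends only on $\delta$, $\sigma$ and $g(0)$. A moment factor of this kind
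is also present in the proof of \cite[Lemma 6.2]{MN}.
\end{remark}

\begin{remark}
The event $\Ep$ is very likely. At least $(1-C)k$ blocks contain no outlier, and
each of them has $\wh\sigma_j\leq2\sigma$ with probability at least $3/4$ by
Markov's inequality. If this happens for at least half of these blocks, then
$\Ep$ holds. Hoeffding's inequality therefore gives
$\Pr(\Ep^c)\leq e^{-(1-C)k/8}$. This is the argument of \cite[Lemma 3.2]{MN};
our proofs do not use it.
\end{remark}

We turn to contaminated data. Let $W_j$ be the number of outliers in $G_j$, and
let $\bar\mu_j^I$ and $\bar\mu_j^C$ be the averages of the inliers and of the
outliers in this block (an empty average is set to $\mu$). The size of the
outliers is measured by
\[
\alpha=1+\min_{j:\,W_j>0}\frac{W_j(\bar\mu_j^C-\bar\mu_j^I)^2}{n\sigma^2},
\]
with $\alpha=1$ if $O=0$.

\begin{theorem}
\label{thm:outlier}
Let $O\leq Ck$ with $0\leq C<1$, and let $p\geq1$, $s>0$. With probability at
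least $1-2e^{-s}-ke^{-cn}-\Pr(\Ep^c)$,
\[
|\wh\mu_{N,p}-\mu|\leq\frac{C_p\,\sigma}{(1-C)^p}
\bigg(\sqrt{\frac{s+1}{N}}+\phi_n+\alpha^{-(p-1)/2}\frac{O}{k\sqrt n}\bigg).
\]
\end{theorem}

\begin{remark}
\label{rem:partition}
Random allocation of the outliers to the blocks is implicit in \cite{MN}, where
it is used to show that $\max_jW_j\leq n/2$ with high probability. We use it for
the same purpose only, so the theorem also holds for any fixed partition with
this property. Some such condition is needed, because a block made of nearly
equal outliers receives almost all the weight. The assumption in \cite{MN} that
the outliers are independent of the inliers is not needed.
\end{remark}

\subsection{Asymptotic efficiency.}

When the bias is negligible, the estimator coincides with the sample mean to
first order.

\begin{theorem}
\label{thm:clt}
Let $O=0$ and $p\geq1$, and let $(k,n)$ vary along a sequence for which
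$\sqrt N\phi_n\to0$. Then $\sqrt N(\wh\mu_{N,p}-\bar X_N)\to0$ in probability.
Consequently,
\[
\sqrt N(\wh\mu_{N,p}-\mu)\xrightarrow{d}\mathcal N(0,\sigma^2).
\]
\end{theorem}

By Remark \ref{rem:phi}, the hypothesis follows from the condition
$\sqrt N\phi(\delta,n)\to0$ of \cite[Theorem 3.3]{MN}. Since
$\sqrt n\phi_n\to0$ for every law with finite variance, it can always be
satisfied with $k\to\infty$.

\subsection{Comparison with existing techniques.}

To our knowledge, the only earlier proof of these theorems is the one in
\cite{MN}; later results such as \cite{OOR,CRO} concern other estimators. We
keep several elements of that proof: the separation of numerator and
denominator, the lower bound on $v$ in terms of $\zeta$, and the decomposition
of the variance of a contaminated block. The arguments differ in three places.

First, in \cite{MN} each summand is multiplied by the indicator of the event
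$\{v\geq1/4,\ m^2\leq v/4\}$. The bias is computed with $v$ in place of the
sample variance, after one observation has been truncated at a level adapted to
the tail of $X$ and the others have been restricted to a good event (Lemma 6.2
there). The result is then transferred to the sample variance (Lemma 6.4).
Lemma \ref{lem:bias} replaces both steps and involves no auxiliary event or
truncation level.

Second, the proof of efficiency in \cite{MN} finds the limiting variance of a
summand by another truncation argument (Lemmas 6.3 and 6.4), treats the
denominator separately (Lemma 6.6), and applies Lindeberg's theorem. We use only
that $w$ is bounded and tends to $1$, together with the bias bound.

Third, the contaminated blocks are handled here by a pointwise inequality. They
need not be centered, and the random factor $\alpha$ never appears under an
expectation.

The individual tools are known. Sub-Gaussian bounds for self-normalized sums go
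back at least to Gin\'e, G\"otze and Mason \cite{GGM}. Where \cite{MN} quotes
such a bound from \cite{PLS}, we prove one by combining the exponential
inequality of Bercu and Touati \cite{BT} with the Gaussian mixture argument of
de la Pe\~na, Klass and Lai \cite[Theorem 2.1]{PKL}. Lemma \ref{lem:sum} is
textbook material \cite[Section 2.6]{V}. Removing one observation to exploit its
zero mean is standard in Stein's method, and a version of this step is present,
after the truncations, in \cite[Lemma 6.2]{MN}. Leung, Shao and Zhang \cite{LSZ}
use censoring in place of truncation in Berry--Esseen bounds for Studentized
statistics. What we add is the choice \eqref{eq:clip}, under which the same
random variable $mw$ is both sub-Gaussian and directly amenable to the
leave-one-out step, and the resulting comparison with the sample mean.

\section{Proofs.}
\label{sec:proofs}

The estimator is affine equivariant, so we assume from now on that $\mu=0$ and
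$\sigma=1$.

\subsection{Proof of Lemma \ref{lem:sn}.}

For all real $x$ we have $e^{x-x^2/2}\leq1+x+x^2/2$. Indeed, the function
$\log(1+x+x^2/2)-x+x^2/2$ vanishes at $0$, and its derivative
$x(2+x+x^2)/(2+2x+x^2)$ has the sign of $x$. Taking $x=tZ_i/\sqrt n$ and using
independence, we get
\[
\E\exp\big(t\sqrt n\,m-t^2v/2\big)\leq\big(1+t^2/(2n)\big)^n\leq e^{t^2/2},
\qquad t\in\mathbb R .
\]
Multiplying by $e^{-t^2}/\sqrt{2\pi}$ and integrating over $t$ gives
$\E\big[(2+v)^{-1/2}e^{nR^2/2}\big]\leq1$. By the Cauchy--Schwarz inequality,
$\E e^{nR^2/4}\leq(\E\sqrt{2+v})^{1/2}\leq3^{1/4}\leq2$.

If $v\geq1/4$ and $R\leq1/6$, then
$v-m^2\geq(2+v)(\frac19-\frac1{36})=(2+v)/12$, so that $D=v-m^2$. The first
claim gives $\Pr(R>1/6)\leq2e^{-n/144}\leq2e^{-6cn}$. For $v$ we use Chernoff's
bound: a sum of independent $[0,1]$-valued variables with expectation $M$ is
smaller than $M/2$ with probability at most $e^{-M/8}$ \cite[Theorem 1.1]{DP}.
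The variables $\zeta^{-2}Z_i^2\I\{|Z_i|\leq\zeta\}$ have $M\geq n/(2\zeta^2)$,
whence $\Pr(v<1/4)\leq e^{-n/(16\zeta^2)}\leq e^{-6cn}$. \qed

\subsection{Proof of Lemma \ref{lem:bias}.}

Let $m',v',D',w'$ be the values of $m,v,D,w$ when $Z_1$ is replaced by $0$. They
are independent of $Z_1$, so by symmetry and because $\E Z_1=0$,
\[
\E(mw)=\E(Z_1w)=\E\,Z_1(w-w').
\]
From $m=m'+Z_1/n$ and $v=v'+Z_1^2/n$ we see that each entry of the maximum in
\eqref{eq:clip}, and hence $D$ itself, changes by at most
$Z_1^2/n+2|Z_1m'|/n$. On $[1/6,\infty)$ the function $x^{-p/2}$ takes values in
$(0,L]$ and is $3pL$-Lipschitz. Therefore
\[
|w-w'|\leq3pL\min\big(1,|D-D'|\big)
\leq3pL\bigg(\min\Big(1,\frac{Z_1^2}n\Big)+\frac{2|Z_1m'|}n\bigg).
\]
Multiply by $|Z_1|$, take expectations, and use
$\E(Z_1^2|m'|)=\E|m'|\leq n^{-1/2}$. \qed

\subsection{Proof of Lemma \ref{lem:sum}.}

Let $Y$ be one of the variables and let $\lambda\in\mathbb R$. The inequalities
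$e^x\leq1+x+\frac{x^2}2e^{|x|}$, $|\lambda Y|\leq(\lambda^2+Y^2)/2$ and
$Y^2\leq e^{Y^2/2}$ give
\[
\E e^{\lambda Y}\leq1+|\lambda\E Y|+\frac{\lambda^2}2e^{\lambda^2/2}\,\E e^{Y^2}
\leq e^{\lambda^2/2}\big(1+|\lambda\E Y|+\lambda^2\big)
\leq e^{|\lambda\E Y|+3\lambda^2/2}.
\]
Multiply over $j$ and apply Markov's inequality with
$\lambda=\pm\sqrt{2s/(3k)}$. \qed

\subsection{Proof of Theorem \ref{thm:deviation}.}
\label{sec:proof1}

Suppose first that $e^{-cn}>1/2$. For $k\geq2$ the probability bound is vacuous.
For $k=1$ the estimator is the sample mean, and by Chebyshev's inequality the
bound fails with probability at most $C_p^{-2}<e^{-cn}$. We may thus assume that
\begin{equation}
\label{eq:large-n}
e^{-cn}\leq1/2,\qquad\text{so that}\qquad 4e^{-3cn}\leq e^{-cn}.
\end{equation}

Let $m_j,w_j$ be the values of $m,w$ on the block $G_j$. By \eqref{eq:pointwise}
and Lemma \ref{lem:sn}, the independent variables $Y_j=\sqrt n\,m_jw_j/(3L)$
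satisfy $\E e^{Y_j^2}\leq\E e^{nR^2/4}\leq2$. Lemmas \ref{lem:sum} and
\ref{lem:bias} show that, with probability at least $1-2e^{-s}$,
\begin{equation}
\label{eq:clean}
\frac1k\Big|\sum_jm_jw_j\Big|\leq3pL\,\phi_n+8L\sqrt{\frac sN}.
\end{equation}
By Lemma \ref{lem:sn}, $w_j=\wh\sigma_j^{-p}$ for all $j$ outside an event of
probability at most $3ke^{-6cn}\leq ke^{-cn}$. When this is so and $\Ep$ holds,
$|\wh\mu_{N,p}|$ is at most $4^p$ times the left side of \eqref{eq:clean}. As
$4^pL\max(3p,8)\leq C_p$, the deviation bound follows.

To estimate $\phi_n$, note that $\min(1,t^2)\leq t^\delta\min(1,t)^{2-\delta}$
for $t>0$. Hence
\begin{equation}
\label{eq:rate}
n^{\delta/2}\,\E\Big[|Z|\min\Big(1,\frac{Z^2}n\Big)\Big]
\leq\E\Big[|Z|^{1+\delta}\min\Big(1,\frac{|Z|}{\sqrt n}\Big)^{2-\delta}\Big].
\end{equation}
The right side equals $\E|Z|^3$ if $\delta=2$, and tends to $0$ by dominated
convergence if $\delta<2$. \qed

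\medskip
For Remark \ref{rem:phi}, return to general $\mu,\sigma$ and split the
expectation at $|X-\mu|=n^{1/4}$. The right side of \eqref{eq:rate} is then at
most $\sigma^{-3}g(0)n^{-(2-\delta)/4}+\sigma^{-1-\delta}g(n^{1/4})$. It remains
to observe that $g(u)\leq g(0)^{1-\gamma}g(u)^\gamma$ for
$\gamma=\frac{2-\delta}{2+\delta}$, and that $n^{-3/2}\leq\phi(\delta,n)$.

\subsection{Proof of Theorem \ref{thm:outlier}.}

Since $k=1$ forces $O=0$, we may again assume \eqref{eq:large-n}, which implies
$n>4e^2$. Any $\lceil n/2\rceil$ given positions in a block are all occupied by
outliers with probability at most $(O/N)^{n/2}\leq n^{-n/2}$. Hence
$\Pr(W_j>n/2)\leq(4/n)^{n/2}\leq e^{-3cn}$. We condition on a partition with
$\max_jW_j\leq n/2$, and put $J=\{j:W_j>0\}$.

Define $m_j,v_j,R_j,D_j,w_j$ by \eqref{eq:mvR} and \eqref{eq:clip} from the
$n-W_j\geq n/2$ \emph{inliers} of $G_j$. These vectors are independent across
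blocks. By Lemma \ref{lem:sn}, outside an event of probability at most
$3ke^{-3cn}$,
\begin{equation}
\label{eq:good}
v_j-m_j^2\geq(2+v_j)/12\qquad\text{for all }j .
\end{equation}
Assume \eqref{eq:good}. For $j\notin J$ we have
$\bar\mu_j\wh\sigma_j^{-p}=m_jw_j$. For $j\in J$, write
$\theta_j=W_j/n\leq1/2$ and $\Delta_j=\bar\mu_j^C-m_j$. Then
$\bar\mu_j=m_j+\theta_j\Delta_j$. Splitting the variance into its parts within
and between the two groups, and dropping the variance of the outliers, we obtain
\[
\wh\sigma_j^2\geq(1-\theta_j)(v_j-m_j^2)+\theta_j(1-\theta_j)\Delta_j^2
\geq\frac{2+v_j+\theta_j\Delta_j^2}{24}.
\]
It follows that $\wh\sigma_j^2\geq\alpha/24$ and
$|\bar\mu_j|/\wh\sigma_j\leq\sqrt{24}\,(R_j+\sqrt{\theta_j})$. Since
$24^{p/2}=2^pL$ and $\sum_j\sqrt{\theta_j}\leq O/\sqrt n$,
\begin{equation}
\label{eq:split}
\frac1k\Big|\sum_{j=1}^k\bar\mu_j\wh\sigma_j^{-p}\Big|
\leq\frac1k\Big|\sum_{j\notin J}m_jw_j\Big|
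+2^pL\,\alpha^{-(p-1)/2}\bigg(\frac1k\sum_{j\in J}R_j+\frac O{k\sqrt n}\bigg).
\end{equation}

We apply Lemma \ref{lem:sum}, with $s+1$ in place of $s$, to each sum on the
right. The first sum obeys \eqref{eq:clean} with $s+1$. For the second, take
$Y_j=\sqrt{n/8}\,R_j$. Lemma \ref{lem:sn} gives $\E e^{Y_j^2}\leq2$, and hence
$0\leq\E Y_j\leq1$ by Jensen's inequality. As $|J|\leq O$, we get
\[
\frac1k\sum_{j\in J}R_j\leq\frac{3\,O}{k\sqrt n}+7\sqrt{\frac{s+1}N}.
\]
Because $\alpha\geq1$, the right side of \eqref{eq:split} is therefore at most
\[
11\cdot2^pL\bigg(\sqrt{\frac{s+1}N}+\phi_n
+\alpha^{-(p-1)/2}\frac O{k\sqrt n}\bigg).
\]
The excluded events have total probability at most
$4e^{-s-1}+4ke^{-3cn}\leq2e^{-s}+ke^{-cn}$. On $\Ep$, the error
$|\wh\mu_{N,p}|$ is at most $4^p(1-C)^{-p}$ times the left side of
\eqref{eq:split}, and $11\cdot8^pL\leq C_p$. \qed

\subsection{Proof of Theorem \ref{thm:clt}.}

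Since $\sqrt N\phi_n\geq2\sqrt k/n$, we have $n\to\infty$ and $k=o(n^2)$, so
$ke^{-6cn}\to0$. By Lemma \ref{lem:sn}, with probability tending to one,
\[
\sqrt N\,\wh\mu_{N,p}=\frac{\sqrt N\,\bar X_N+A}{B},
\qquad
A=\frac{\sqrt N}k\sum_{j=1}^km_j(w_j-1),\qquad B=\frac1k\sum_{j=1}^kw_j .
\]
As $\sqrt N\bar X_N\xrightarrow{d}\mathcal N(0,1)$, it suffices to show that
$B\to1$ and $A\to0$ in probability.

By the law of large numbers $w\to1$ in probability, and $|w-1|\leq L$. Thus
$\E(B-1)^2\leq\E(w-1)^2\to0$. Next, the blocks are independent and $\E m=0$, so
\[
\E A^2\leq N\big(\E(mw)\big)^2+\E\big[nm^2(w-1)^2\big].
\]
The first term tends to $0$ by Lemma \ref{lem:bias}. Since $\E(nm^2)=1$, for any
$t>0$ the second term is at most
\[
t\,\E(w-1)^2+L^2\big(1-\E\min(nm^2,t)\big).
\]
By the central limit theorem this converges to $L^2(1-\E\min(\xi^2,t))$, where
$\xi$ is standard normal. Letting $t\to\infty$ shows that $\E A^2\to0$. \qed

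\end{document}
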